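\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\dd{{\mathrm d}}
\def\rH{{\mathrm H}}
\def\Bir{\mathrm{Bir}}
\def\Burn{\mathrm{Burn}}
\def\Cr{\mathrm{Cr}}

\begin{document}

\title[Volume preserving maps from an affine quartic]{Volume preserving maps from an affine quartic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loginov and Zhang proved that pseudo-regularizable elements do not generate the group of birational automorphisms of $\bP^n$ fixing the torus invariant volume form, when $n\geq 3$ over number fields and function fields, and when $n\geq 4$ over $\bC$. We give a short proof of their theorem. All cases follow from one explicit affine quartic threefold containing two open tori, together with textbook facts about elliptic curves.
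\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Bbbk$ be a field. The Cremona group $\Cr_n(\Bbbk)$ contains the subgroup $\Bir_\Bbbk(\bP^n,\omega_n)$ of \emph{volume preserving} maps, that is, of birational automorphisms of $\bP^n$ fixing the form
\[
\omega_n=\frac{\dd x_1}{x_1}\wedge\cdots\wedge\frac{\dd x_n}{x_n}.
\]
One may ask whether these groups are generated by maps which become automorphisms on suitable models. An element of $\Cr_n(\Bbbk)$ is \emph{regularizable} (resp., \emph{pseudo-regularizable}) if it induces an automorphism (resp., an isomorphism in codimension one) of some variety birational to $\bP^n$. This variety need not be proper.

For the complex plane the answer is positive, by the Noether--Castelnuovo theorem for $\Cr_2(\bC)$ and by a theorem of Blanc \cite{Bl} for $\Bir_\bC(\bP^2,\omega_2)$. Lin and Shinder \cite{LS24} discovered that for Cremona groups of higher rank the answer is often negative. Loginov and Zhang then obtained the volume preserving counterpart.

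\begin{theo}[{\cite[Theorem 1.4]{LZ}}]\label{theo:LZ}
Pseudo-regularizable elements do not generate $\Bir_\Bbbk(\bP^n,\omega_n)$ if
\begin{enumerate}
\item $n\geq 3$ and $\Bbbk$ is a number field, or a function field whose ground field is a number field, is finite, or is algebraically closed; or
\item $n\geq 4$ and $\Bbbk=\bC$.
\end{enumerate}
In particular, the torus $\bG_m^n$ and the elements of finite order do not generate it.
\end{theo}

Function fields are understood, as usual, to have positive transcendence degree. Thus every field in (1) carries a discrete valuation, by which we always mean one with value group $\bZ$. The purpose of this paper is to give a short proof of Theorem~\ref{theo:LZ}, in the following more general form.

\begin{theo}[{Corollary~\ref{coro:three}, Corollary~\ref{coro:four}}]\label{theo:main}
Assume that
\begin{enumerate}
\item $n\geq 3$ and $\Bbbk$ is a field of any characteristic with a discrete valuation; or
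\item $n\geq 4$ and $\Bbbk$ is an infinite field of characteristic different from $5$.
\end{enumerate}
Then there is a surjective homomorphism $\Bir_\Bbbk(\bP^n,\omega_n)\to\bZ$ which vanishes on all pseudo-regularizable elements.
\end{theo}

It follows that these groups are not simple, which recovers \cite[Theorem 1.5]{LZ}.

As in \cite{LS24,LZ}, the tool is the Lin--Shinder invariant $c$, a signed count of exceptional divisors. The difficulty is to find a volume preserving map with $c\neq0$. In dimension $3$, Loginov and Zhang equip the quadro-cubic transformation used in \cite{LS24} with boundaries, and connect the resulting log Calabi--Yau pairs to toric ones using the work of Ducat \cite{Du}. In dimension $4$, they do the same for the Hassett--Lai transformation \cite{HL}, which is attached to K3 surfaces of degree $12$. Finally, they pass from crepant to volume preserving maps by the finiteness of pluricanonical representations \cite{FG}.

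We replace these steps by two properties of the polynomial
\[
P=xyzw+xz+yw+xy^2+yz^2+zw^2+wx^2 .
\]
It is invariant under the cyclic permutation of $x,y,z,w$, and it becomes linear in $y$ after the substitution $w=v-xy$. The second property exhibits an open torus in the threefold $\{P=a\}$, whose complement consists of two rational surfaces and a surface ruled over an elliptic curve. The first property gives a second torus, with the same volume form up to sign. After a twist by $\mu_5$, which only inserts a constant into two coefficients of $P$, the two curves are no longer isomorphic. The transition map between the tori then has $c\neq0$. For case (2) we let the constant depend on an additional coordinate.

Several ingredients come from earlier work. Section~\ref{sect:inv} is due to Lin and Shinder \cite{LS24}; see \cite{GLU} for another approach to it. Our map is obtained from a special case of the quadro-cubic transformation, see Remark~\ref{rema:origin}. Triangular substitutions like the one defining our tori occur in \cite{Du,LZ}. The curves of Section~\ref{sect:pre} are a form of Bianchi's elliptic quintics, whose diagonal twists and their local points were studied by Fisher \cite{Fi}. The comparison of a torsor of order $5$ with its double is that of Shinder and Zhang \cite[Section 2.2]{SZ}, and translations of order $5$ were used for equivariant versions of $c$ in \cite{KT} and \cite[Remark 4.4]{LZ}. The idea of reaching dimension $4$ by spreading out genus one curves to elliptic surfaces is in \cite{LS25}, without volume forms. Our contribution is the quartic model, on which both the volume form and the exceptional divisors can be read off, and the resulting proof. No result of the papers just listed is used in that proof.

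The paper is organized as follows. Section~\ref{sect:pre} introduces the genus one curves and a criterion to tell them apart. Section~\ref{sect:inv} recalls the invariant $c$. Sections~\ref{sect:three} and~\ref{sect:four} prove cases (1) and (2) of Theorem~\ref{theo:main}, respectively.

\section{Preliminaries}\label{sect:pre}

Unless stated otherwise, $\Bbbk$ is an arbitrary field. A variety is an integral separated scheme of finite type over $\Bbbk$. For $t\in\Bbbk^*$, put
\begin{equation}\label{eq:FG}
F_t=(1-xz)v+z^2-tx^3,\qquad G_t=xz+x^2v+t^{-1}zv^2 .
\end{equation}
In this section we study the curves $\{F_t=0,\ G_t=a\}\subset\bA^3_{x,z,v}$, where $a\in\Bbbk$.

\subsection{Elliptic quintics}
Let $E_a\subset\bP^4$ be the subscheme defined by the quadrics
\begin{gather*}
q_0=ax_0^2-x_1x_4-x_2x_3,\\
q_1=x_1^2-x_0x_2+x_3x_4,\qquad q_2=x_2^2-x_1x_3-ax_0x_4,\\
q_3=x_3^2+x_2x_4-ax_0x_1,\qquad q_4=x_4^2+x_0x_3-x_1x_2 .
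\end{gather*}
It contains the point $O=(0:1:1:1:-1)$. The group scheme $\mu_5$ acts on $E_a$ by $x_i\mapsto\zeta^ix_i$, since $q_i$ has weight $2i$. We have the identities
\begin{equation}\label{eq:syz}
\begin{aligned}
x_4q_0+x_2q_1+x_0q_2+x_1q_4&=0,\\
x_1q_0+x_4q_1+x_0q_3-x_3q_4&=0,\\
x_2q_0+ax_0q_1+x_3q_2+x_1q_3&=0.
\end{aligned}
\end{equation}
Hence $E_a$ is cut out by $q_0,q_1,q_4$ in the chart $x_0=1$, and by $q_0,q_1,q_2$ in the chart $x_1=1$. In the first chart, write $(x_1,x_3,x_4)=(x,v,z)$ and use $q_1$ to eliminate $x_2=x^2+zv$. Then
\begin{equation}\label{eq:chart}
q_4=F_1,\qquad q_0=a-G_1 .
\end{equation}
This chart of $E_a$ is nonempty: it contains the geometric points $z=0$, $v=x^3$, $x^5=a$.

\begin{defi}
We call $a$ \emph{admissible} if $(E_a,O)$ is an elliptic curve whose only automorphisms over $\bar\Bbbk$ are $\pm1$.
\end{defi}

\begin{lemm}\label{lemm:adm}
All but finitely many $a\in\Bbbk$ are admissible.
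\end{lemm}

\begin{proof}
We may assume that $\Bbbk=\bar\Bbbk$. Consider the fiber $E_0$ of the family. If $a=x_1=0$, then $q_2,q_3,q_4$ successively give $x_2=x_3=x_4=0$. So $p=(1:0:0:0:0)$ is the only point of $E_0$ outside the chart $x_1=1$. In this chart, the three equations of $E_0$ reduce to
\[
x_3=x_2^2,\qquad x_4=-x_2^3,\qquad x_0x_2=1-x_2^5 .
\]
They define a copy of $\bG_m$, along which the family is smooth by the Jacobian criterion. Near $p$, by \eqref{eq:chart}, the total space is the smooth surface $F_1=0$ with local coordinates $x,z$, and
\[
a=G_1=xz+\text{(terms of higher order)}.
\]
Thus $E_0$ is an irreducible rational curve with one node, and the family is a flat smoothing of it. The generic fiber is therefore an elliptic curve with multiplicative reduction at $a=0$. Its $j$-invariant has a pole there \cite[VII.5]{Sil}, so it is not constant. Hence all but finitely many $E_a$ are elliptic curves with $j\neq0,1728$, and these have automorphism group $\{\pm1\}$ \cite[III.10.1]{Sil}.
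\end{proof}

\subsection{Twists}\label{sect:twists}
Fix an admissible $a$ and put $E=E_a$. For $t\in\Bbbk^*$, choose $\tau\in\bar\Bbbk$ with $\tau^5=t$, and let $C_t\subset\bP^4$ be the curve defined by the quadrics
\[
q_i(x_0,\ \tau x_1,\ \tau^2x_2,\ \tau^{-2}x_3,\ \tau^{-1}x_4),\qquad 0\leq i\leq 4.
\]
After division by a power of $\tau$, each of them involves $\tau$ only through $t$. So $C_t$ is a smooth genus one curve over $\Bbbk$, the twist of $E$ by the $\mu_5$-torsor $\tau^5=t$. The substitution $(x,z,v)\mapsto(\tau x,\tau^{-1}z,\tau^{-2}v)$ takes $F_1$ to $\tau^{-2}F_t$ and $G_1$ to $G_t$. By \eqref{eq:chart}, the dense open subset $x_0\neq0$ of $C_t$ is therefore
\begin{equation}\label{eq:Ct}
C_t^\circ=\{F_t=0,\ G_t=a\}\subset\bA^3_{x,z,v}.
\end{equation}

The automorphism group scheme of the curve $E$ is $E\rtimes\bZ/2$, so $\mu_5$ acts on $E$ by translations. Consequently $C_t$ is an $E$-torsor, and its class $\xi(t)$ is given by the homomorphism
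\[
\xi\colon\Bbbk^*\to\rH^1(\Bbbk,\mu_5)\to\rH^1(\Bbbk,E).
\]
Here we use flat cohomology, in order to include characteristic $5$.

\begin{lemm}\label{lemm:twists}
Let $\nu$ be a discrete valuation of $\Bbbk$ with $\nu(a)=0$, and let $s,t\in\Bbbk^*$. If $C_s\times\bP^r$ and $C_t\times\bP^r$ are birational over $\Bbbk$ for some $r\geq0$, then
\[
\nu(s)\equiv\pm\nu(t)\pmod 5 .
\]
\end{lemm}

\begin{proof}
Rational maps from $\bP^r$ to a smooth genus one curve are constant, so the birational map descends to an isomorphism $C_s\simeq C_t$. It induces $\pm1$ on the common Jacobian $E$, whence $\xi(s)=\pm\xi(t)$. Thus one of the curves $C_{s/t}$, $C_{st}$ has a $\Bbbk$-point. It now suffices to show that $C_t(\Bbbk)=\varnothing$ for every $t$ with $5\nmid\nu(t)$.

A $\Bbbk$-point of $C_t$ gives a point of $E$ with coordinates $x_i\in\tau^i\Bbbk$. Extend $\nu$ to $\Bbbk(\tau)$. If $x_i\neq0$, then $\nu(x_i)\in i\nu(t)/5+\bZ$, so the nonzero coordinates have distinct valuations. Let $x_i$ be the one of least valuation. The quadric $q_i$ consists of $x_i^2$ and two products of other coordinates, all with unit coefficients. The first term has strictly smaller valuation than the others, so $q_i$ does not vanish at the point. This is a contradiction.
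\end{proof}

\section{The invariant of a birational map}\label{sect:inv}

Let $\Burn_{n-1}(\Bbbk)$ be the free abelian group on the birational classes of $(n-1)$-dimensional varieties over $\Bbbk$. For a dense open subset $U$ of an $n$-dimensional variety $X$, let $\partial(X,U)\in\Burn_{n-1}(\Bbbk)$ be the sum of the classes of the $(n-1)$-dimensional irreducible components of $X\setminus U$. A birational map $\phi\colon X\dashrightarrow Y$ restricts to an isomorphism $U\simeq V$ of dense open subsets. Following \cite{LS24}, put
\[
c(\phi)=\partial(Y,V)-\partial(X,U).
\]
The map $\phi$ is an \emph{isomorphism in codimension one} if $U$ and $V$ can be chosen with complements of codimension at least $2$.

\begin{lemm}[{\cite{LS24}}]\label{lemm:c}
The class $c(\phi)$ does not depend on $U$, and $c(\psi\circ\phi)=c(\psi)+c(\phi)$. If $c(\sigma)\neq0$ for some $\sigma\in\Bir_\Bbbk(\bP^n,\omega_n)$, then this group has a surjective homomorphism to $\bZ$ which vanishes on all pseudo-regularizable elements.
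\end{lemm}

\begin{proof}
For $U'\subset U$ we have $\partial(X,U')=\partial(X,U)+\partial(U,U')$. So shrinking $U$ changes both terms of $c(\phi)$ by the same amount, and $c(\phi)$ is well defined. Additivity follows by computing $c(\phi)$ and $c(\psi)$ with the same open subset of $Y$. In particular, the invariant of a birational automorphism does not change when it is transported to another model. Hence $c$ vanishes on pseudo-regularizable elements. Finally, a nonzero subgroup of $\Burn_{n-1}(\Bbbk)$ surjects onto $\bZ$.
\end{proof}

\begin{exam}
Elements of the torus are automorphisms of $\bP^n$. A map of finite order is an automorphism of the open set on which all its powers are local isomorphisms. Both kinds of maps are thus regularizable, so the last assertion of Theorem~\ref{theo:LZ} follows from the first.
\end{exam}

\section{\texorpdfstring{$\bP^3$}{P3} with twisted elliptic quintics}\label{sect:three}

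In this section we realize the difference between $C_t$ and $C_{t^2}$ as the invariant of a volume preserving map.

\begin{prop}\label{prop:three}
Let $a\in\Bbbk$ be admissible, let $t\in\Bbbk^*$, and let $n\geq3$. Then there exists $\sigma\in\Bir_\Bbbk(\bP^n,\omega_n)$ with
\[
c(\sigma)=[C_t\times\bP^{n-2}]-[C_{t^2}\times\bP^{n-2}].
\]
\end{prop}

For $n=3$, the map $\sigma$ is the composition along the bottom row of the commutative diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
W_t\ar[r,"\rho","\simeq"']\ar[d,dashed,"\pi_t"']&W_{t^2}\ar[d,dashed,"\pi_{t^2}"]&\\
\bG_m^3\ar[r,dashed]&\bG_m^3\ar[r,"\iota"]&\bG_m^3
\end{tikzcd}
\end{equation}
where $\iota$ exchanges the first two coordinates. The remaining objects are constructed in the next two subsections.

\subsection{Constructing the map \texorpdfstring{$\rho$}{rho}}
Let $W_t=\{P_t=a\}\subset\bA^4_{x,y,z,w}$, where
\[
P_t=xyzw+xz+yw+txy^2+yz^2+t^{-1}zw^2+wx^2 .
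\]
The linear map
\[
\rho(x,y,z,w)=(y,\ t^{-1}z,\ w,\ tx)
\]
pulls back the seven terms of $P_{t^2}$ to those of $P_t$. So it restricts to an isomorphism $W_t\simeq W_{t^2}$.

\subsection{Constructing the map \texorpdfstring{$\pi_t$}{pi}}
Use $x,y,z$ and $v=w+txy$ as coordinates on $\bA^4$. Then
\begin{align*}
yw+txy^2&=yv,\\
xyzw+t^{-1}zw^2&=t^{-1}zwv=t^{-1}zv^2-xyzv,\\
wx^2&=x^2v-tx^3y.
\end{align*}
Adding these to $xz+yz^2$ and comparing with \eqref{eq:FG}, we obtain
\begin{equation}\label{eq:linear}
P_t=yF_t+G_t .
\end{equation}
By \eqref{eq:Ct}, the locus $F_t=0$ in $W_t$ is the surface $C_t^\circ\times\bA^1_y$. Its complement projects isomorphically onto $\{F_t\neq0\}\subset\bA^3_{x,z,v}$. In particular, the hypersurface $W_t$ is integral. Put
\[
\pi_t=(x,\ 1-xz,\ F_t),\qquad U_t=\{x(1-xz)F_t\neq0\}\subset W_t .
\]
Then $\pi_t\colon U_t\to\bG_m^3$ is an isomorphism. Indeed, given the value of $\pi_t$, one recovers $z,v,y$ in turn from linear equations with the invertible leading coefficients $-x$, $1-xz$, $F_t$.

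The complement of $U_t$ has three irreducible components. One is $C_t^\circ\times\bA^1$. The other two are birational to the rational surfaces $\{x=0\}$ and $\{xz=1\}$ in $\bA^3_{x,z,v}$, on neither of which $F_t$ vanishes identically. Hence
\begin{equation}\label{eq:cpi}
c(\pi_t^{-1})=\partial(W_t,U_t)=[C_t\times\bP^1]+2[\bP^2].
\end{equation}

\subsection{Computing the volume forms}
The form $\pi_t^*\omega_3$ is the restriction to $W_t$ of the following rational form on $\bA^4$:
\[
\eta_t=\frac{\dd x}{x}\wedge\frac{\dd(1-xz)}{1-xz}\wedge\frac{\dd F_t}{F_t}
=-\frac{\dd x\wedge\dd z\wedge\dd v}{F_t}.
\]
By \eqref{eq:linear},
\[
\dd P_t\wedge\eta_t=\dd x\wedge\dd y\wedge\dd z\wedge\dd v=\dd x\wedge\dd y\wedge\dd z\wedge\dd w .
\]
Since $\rho^*P_{t^2}=P_t$ and $\det\rho=-1$, it follows that $\dd P_t\wedge(\eta_t+\rho^*\eta_{t^2})=0$. At the generic point of $W_t$, both $\eta_t$ and $\rho^*\eta_{t^2}$ are regular, and $\dd P_t$ does not vanish because $F_t$ does not. So $\eta_t+\rho^*\eta_{t^2}$ is a multiple of $\dd P_t$ there, and it restricts to zero on $W_t$. In other words,
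\begin{equation}\label{eq:volume}
\rho^*\pi_{t^2}^*\omega_3=-\pi_t^*\omega_3 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:three}}
Let $n=3$ and put
\[
\sigma=\iota\circ\pi_{t^2}\circ\rho\circ\pi_t^{-1}.
\]
As $\iota^*\omega_3=-\omega_3$, equation \eqref{eq:volume} gives $\sigma^*\omega_3=\omega_3$. By additivity, $c(\sigma)$ may be computed on $\bG_m^3$ instead of $\bP^3$. Since $\rho$ and $\iota$ are isomorphisms, \eqref{eq:cpi} gives
\[
c(\sigma)=c(\pi_t^{-1})-c(\pi_{t^2}^{-1})=[C_t\times\bP^1]-[C_{t^2}\times\bP^1].
\]
For $n>3$, take the product of the diagram \eqref{eq:diagram} with $\bG_m^{n-3}$. The map $\sigma\times\mathrm{id}$ preserves $\omega_n=\omega_3\wedge\omega_{n-3}$, and each term of \eqref{eq:cpi} is multiplied by $\bP^{n-3}$. \qed

\begin{coro}\label{coro:three}
Theorem~\ref{theo:main} holds in case \textup{(1)}.
\end{coro}

\begin{proof}
Let $\nu$ be a discrete valuation of $\Bbbk$, and choose $t$ with $\nu(t)=1$. By Lemma~\ref{lemm:adm}, we can find an admissible $a$ among the infinitely many units $1+t^m$, $m\geq1$. Since $2\not\equiv\pm1\pmod5$, Lemma~\ref{lemm:twists} shows that the map $\sigma$ of Proposition~\ref{prop:three} has $c(\sigma)\neq0$. Now apply Lemma~\ref{lemm:c}.
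\end{proof}

\begin{rema}\label{rema:origin}
The construction is related to those of \cite{LS24,LZ} as follows. Take $t=1$ and view $\bA^3_{x,z,v}$ as the chart $x_0=1$ of the quadric $\{q_1=0\}\supset E_a$. By \eqref{eq:syz}, \eqref{eq:chart} and \eqref{eq:linear}, the pullbacks of $x,z,v$ under $\rho$ are the following functions on $W_1$:
\[
y=q_0/q_4,\qquad w=q_3/q_4,\qquad x+yz=-q_2/q_4 .
\]
So in these coordinates $\rho$ is given by the quadrics through $E_a$, that is, it is the quadro-cubic transformation.
\end{rema}

\section{\texorpdfstring{$\bP^4$}{P4} with elliptic surfaces}\label{sect:four}

In this section $\Bbbk$ is infinite of characteristic different from $5$, and $n\geq4$. Fix an admissible $a\in\Bbbk^*$, which exists by Lemma~\ref{lemm:adm}, and put $E=E_a$. We apply the previous construction over the field $\Bbbk(u)$, with
\[
t=u^5-1 .
\]

\begin{prop}\label{prop:four}
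There exists $\tilde\sigma\in\Bir_\Bbbk(\bP^n,\omega_n)$ with $c(\tilde\sigma)\neq0$.
\end{prop}

The one new point is that $C_t$ and $C_{t^2}$ must now be distinguished as surfaces over~$\Bbbk$.

\subsection{Constructing the surfaces}
Let $B$ be the smooth plane quintic with affine equation $\tau^5=u^5-1$. It has genus $6$. For $i=1,2$, put
\[
S_i=(E\times B)/\mu_5,\qquad X_i=S_i\times\bP^{n-3},
\]
where $\zeta\in\mu_5$ acts on $B$ by $\tau\mapsto\zeta\tau$ and on $E$ through $\zeta^i$. These are geometrically integral projective varieties. By Section~\ref{sect:twists}, the generic fiber of $u\colon S_i\to B/\mu_5=\bP^1$ is $C_{t^i}$. The action of $\mu_5$ on $E$ is free, because it is by translations and moves $O$. Hence $E\times B\to S_i$ is \'etale.

\begin{lemm}\label{lemm:surfaces}
Over $\bar\Bbbk$, the variety $X_1$ is neither rational nor birational to $X_2$.
\end{lemm}

\begin{proof}
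Assume that $\Bbbk=\bar\Bbbk$. Let $\Gamma\to X_i$ be a morphism from a smooth projective curve of genus at most $1$. A connected finite \'etale cover of $\Gamma$ lifts to $E\times B\times\bP^{n-3}$. This cover also has genus at most $1$, so its image in $B$ is a point. Thus $u$ is constant on~$\Gamma$. In particular, $X_1$ is not rational.

Suppose that $f\colon X_1\dashrightarrow X_2$ is birational. A general fiber of $u$ on $X_1$ is $E\times\bP^{n-3}$. By the above, $f^*u$ is constant on general copies of $E$ and on general lines in this fiber, hence on the whole fiber. So $f^*u$ is algebraic over $\Bbbk(u)$. It lies in $\Bbbk(u)$, since the generic fiber is geometrically integral. The same applies to $f^{-1}$, and therefore $f^*u=g(u)$ for an automorphism $g$ of $\bP^1$.

It follows that $C_t\times\bP^{n-3}$ and $C_s\times\bP^{n-3}$ are birational over $\Bbbk(u)$, where $s=(t\circ g)^2$. Let $\nu$ be the order of vanishing at $u=1$. The function $t$ has five simple zeros and one pole of order $5$, so
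\[
\nu(a)=0,\qquad\nu(t)=1,\qquad\nu(s)\in\{2,\,0,\,-10\}.
\]
This contradicts Lemma~\ref{lemm:twists}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:four}}
Let $\sigma\in\Bir_{\Bbbk(u)}(\bP^{n-1},\omega_{n-1})$ be the map given by Proposition~\ref{prop:three}. It defines a birational automorphism $\tilde\sigma$ of $T=\bG_m^{n-1}\times\bG_m$ over $\Bbbk$, which fixes the last coordinate $u$. As $\tilde\sigma$ preserves $\omega_{n-1}$ modulo $\dd u$, it preserves $\omega_n=\omega_{n-1}\wedge\dd u/u$.

The prime divisors of $T$ which dominate the $u$-line correspond to the prime divisors of the generic fiber, and have the same function fields. By the formula for $c(\sigma)$, their contribution to $c(\tilde\sigma)$ is $[X_1]-[X_2]$. Every other prime divisor is the fiber over a closed point. Hence
\[
c(\tilde\sigma)=[X_1]-[X_2]+\sum_j\pm[\bP^{n-1}_{L_j}]
\]
for some finite extensions $L_j$ of $\Bbbk$. By Lemma~\ref{lemm:surfaces}, the class $[X_1]$ differs from all the other classes in this sum. So $c(\tilde\sigma)\neq0$. \qed

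\begin{coro}\label{coro:four}
Theorem~\ref{theo:main} holds in case \textup{(2)}.
\end{coro}

\begin{proof}
Combine Proposition~\ref{prop:four} with Lemma~\ref{lemm:c}.
\end{proof}

\end{document}
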